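\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}

\begin{document}

\title[An elementary proof of the three edge theorem]
{An elementary proof of the three edge theorem for uniformly dense hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

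\begin{abstract}
Reiher, R\"odl, and Schacht extended Mantel's theorem to $k$-uniform hypergraphs. They showed that $2^{1-k}$ is the threshold for containing three edges on $k+1$ vertices, when density is measured on all large families of $k$-cliques spanned by $(k-2)$-sets. Their proof rests on the hypergraph regularity lemma and its counting lemma, and so does the more recent approach through palettes.

We give a short, self-contained proof for all $k$ which uses neither these tools nor Szemer\'edi's regularity lemma. The upper bound requires only Ramsey's theorem and textbook properties of entropy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tur\'an problems in uniformly dense hypergraphs}
By Mantel's theorem~\cite{Ma}, a triangle-free graph on $n$ vertices has at most $n^2/4$ edges. The analogous questions for hypergraphs are mostly open. Erd\H os and S\'os~\cite{ES} proposed to study them for hypergraphs all of whose large vertex sets are dense. We use the following form of this condition, taken from~\cite{RRS}.

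Write $V^{(k)}$ for the family of $k$-subsets of $V$. For a $(k-2)$-uniform hypergraph $G$ on $V$, let $\cK_k(G)$ consist of the sets in $V^{(k)}$ all of whose $(k-2)$-subsets are edges of $G$.

\begin{dfn}
A $k$-uniform hypergraph $H=(V,E)$ is \emph{$(d,\eta,k-2)$-dense} if every $(k-2)$-uniform hypergraph $G$ on $V$ satisfies
\begin{equation}\label{eq:dense}
 |\cK_k(G)\cap E|\ge d\,|\cK_k(G)|-\eta\,|V|^k\,.
\end{equation}
For a $k$-uniform hypergraph $F$, let $\pi_{k-2}(F)$ be the supremum of all $d\in[0,1]$ such that arbitrarily large $F$-free $(d,\eta,k-2)$-dense hypergraphs exist for every $\eta>0$.
\end{dfn}

\subsection{The three edge theorem}
Let $F^{(k)}$ be the $k$-uniform hypergraph with $k+1$ vertices and three edges. Our aim is a simple proof of the main result of~\cite{RRS}.

\begin{thm}[Reiher, R\"odl \& Schacht]\label{thm:main}
If $k\ge2$, then $\pi_{k-2}(F^{(k)})=2^{1-k}$.
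\end{thm}

The case $k=3$ was first settled by Glebov, Kr\'al', and Volec~\cite{GKV} with a computer assisted flag algebra argument, and then in~\cite{RRS3} by hypergraph regularity. The proof for general $k$ in~\cite{RRS} applies the regularity and counting lemmas for $k$-uniform hypergraphs and analyses the resulting reduced hypergraph.

Later Lamaison~\cite{La} showed that for $k=3$ problems of this kind reduce to problems about finite \emph{palettes}, and he derived $\pi_1(F^{(3)})=\frac14$ from this by a short calculation~\cite[Section~6.1]{La}. Lin, Sun, Wang, and Zhou~\cite{LSWZ} extended the palette theorem to all $k$. These theorems are proved by processing the reduced hypergraph further, so an argument based on them still contains the hypergraph regularity method. The proof below dispenses with that method.

The \emph{link} of a set $T\in V^{(k-2)}$ in $H=(V,E)$ is the graph on $V$ whose edges are the pairs $uv$ with $T\cup\{u,v\}\in E$. Thus $H$ is $F^{(k)}$-free exactly when all its links are triangle-free. We abbreviate $T\cup\{v\}$ and $T\setminus\{v\}$ to $T+v$ and $T-v$.

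\subsection{The lower bound}
For completeness we recall the tournament construction and its analysis from~\cite{RRS}, phrased in terms of signs. For $k=3$ the construction goes back to Erd\H os and Hajnal~\cite{EH}.

Give the sets $J\in[n]^{(k-1)}$ independent uniform signs $\chi(J)\in\{\pm1\}$. Declare $e=\{v_1<\dots<v_k\}$ to be an edge if $(-1)^r\chi(e-v_r)$ is the same for all $r\in[k]$, which happens with probability $2^{1-k}$. For a $(k-2)$-set $T$ and $v\notin T$ put
\[
 \varphi_T(v)=(-1)^{|T\cap[v]|}\chi(T+v)\,.
\]
If $e$ is an edge, $r<s$, and $T=e-v_r-v_s$, then
\[
 \varphi_T(v_r)\varphi_T(v_s)=(-1)^{r-1}\chi(e-v_s)\cdot(-1)^{s-2}\chi(e-v_r)=-1\,.
\]
So all links are bipartite and there is no $F^{(k)}$.

The bounded differences inequality~\cite{McD} states that $\PP(f<\EE f-t)\le\exp\bigl(-2t^2/(Nb^2)\bigr)$ if $f$ is a function of $N$ independent variables, each of which affects it by at most $b$. Here there are at most $n^{k-1}$ signs, and each affects at most $n$ edges. Hence a given $G$ violates~\eqref{eq:dense} for $d=2^{1-k}$ with probability at most $\exp(-2\eta^2n^{k-1})$. A union bound over the at most $2^{n^{k-2}}$ choices of $G$ gives $\pi_{k-2}(F^{(k)})\ge2^{1-k}$.

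\subsection{The upper bound}
For $k=2$ condition~\eqref{eq:dense} reads $|E|\ge d\binom n2-\eta n^2$, and the upper bound is Mantel's theorem. Indeed, adjacent vertices of a triangle-free graph have degree sum at most $n$, whence $4|E|^2/n\le\sum_v\deg(v)^2\le n|E|$. It remains to prove the following.

\begin{prop}\label{prop:main}
For all $k\ge3$ and $\eps\in(0,\frac1{10})$ there are $\eta>0$ and $M$ such that every $(2^{1-k}+5\eps,\eta,k-2)$-dense $k$-uniform hypergraph on at least $M$ vertices contains $F^{(k)}$.
\end{prop}

The idea is to use the absence of $F^{(k)}$ at the very beginning, where it is a statement about graphs. In each link we give the vertices labels from a bounded set, which determine an approximate cover of that link with few triangles. From then on only the labels matter, and no hypergraph has to be embedded or counted. One conditioning step makes the labels seen on $M$ random vertices almost independent. For independent labels the bound comes from degree sums, as in Mantel's theorem.

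Several ingredients have known sources. The plan of the last part, which combines a path lemma and a triangle lemma through Ramsey's theorem, is that of~\cite{RRS}. So is the greedy selection in the triangle lemma (see~\cite[Lemma~7.1]{RRS}). Working with degree sums instead of two-edge walks shortens both lemmas. The labelling lemma is a weak form of the approximate homomorphism theorem for triangle-free graphs (see~\cite{FZ}), and it could also be deduced from the weak regularity lemma of Frieze and Kannan~\cite{FK}. The conditioning step is an entropy increment in the spirit of Tao~\cite{Tao} and of the pinning arguments in~\cite{Au,RT}. All these lemmas are proved here directly.

\subsection*{Organisation}
Section~\ref{sec:label} constructs the labels and Section~\ref{sec:box} treats the conditioning. In Section~\ref{sec:reduction} we reduce Proposition~\ref{prop:main} to a statement about independent labels. Section~\ref{sec:rich} derives this statement from the path lemma and the triangle lemma, which are proved in Section~\ref{sec:two}. Two by-products are recorded in Section~\ref{sec:remarks}. From now on $k\ge3$ and $\eps\in(0,\frac1{10})$ are fixed.

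\section{Labelling triangle-free graphs}\label{sec:label}

The labels are obtained by greedily deleting rectangles in which the graph is sparse.

\begin{lemma}[Labelling lemma]\label{lem:label}
For every $\delta\in(0,1)$ there is a finite set $\Lambda$ with a binary relation $\to$ such that the following holds. Every triangle-free graph $G$ on an $n$-set $V$ admits a map $c\colon V\longrightarrow\Lambda$ for which $R=\{(u,v)\in V^2\colon c(u)\to c(v)\}$ has these properties:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:a} at most $\delta n^2$ pairs $(u,v)$ with $uv\in E(G)$ lie outside $R$;
\item\label{it:b} at most $\delta n^3$ triples $(u,v,w)$ satisfy $(u,v),(v,w),(u,w)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $s=\lceil3\delta^{-4}\rceil$ and regard $G$ as a symmetric subset of $V^2$. Start with $R=V^2$. As long as some rectangle $K=A\times B\subseteq V^2$ violates
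\begin{equation}\label{eq:rect}
 \delta\,|R\cap K|\le|G\cap R\cap K|+n^2/s\,,
\end{equation}
replace $R$ by $R\setminus K$. Each step removes more than $n^2/s$ pairs, so there are at most $s$ steps. At most a $\delta$-fraction of the removed pairs lie in $G$, which gives~\ref{it:a}.

Let $A_i\times B_i$ be the rectangle of step $i$ and set $c(v)=(\{i\colon v\in A_i\},\{i\colon v\in B_i\})$. Then $(u,v)\in R$ if and only if the first entry of $c(u)$ is disjoint from the second entry of $c(v)$. This rule defines the relation $\to$ on the set $\Lambda$ of all pairs of subsets of $[s]$.

Finally, let $\tau(R_1,R_2,R_3)$ count the triples with $(u,v)\in R_1$, $(v,w)\in R_2$, and $(u,w)\in R_3$. When one vertex is fixed, the two conditions involving it confine the other two vertices to a rectangle. So~\eqref{eq:rect} lets us replace $R$ by $G$ in one position at a time:
\[
 \delta^3\tau(R,R,R)\le\delta^2\tau(G,R,R)+\frac{n^3}s
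 \le\delta\,\tau(G,G,R)+\frac{2n^3}s\le\tau(G,G,G)+\frac{3n^3}s\,.
\]
Since $\tau(G,G,G)=0$ and $3/s\le\delta^4$, this proves~\ref{it:b}.
\end{proof}

\section{Conditioning on boxes}\label{sec:box}

Let $n\ge M\ge k$ and let $V_1,\dots,V_M$ be disjoint subsets of an $n$-set $V$, each of size $\lfloor n/M\rfloor\ge n/(2M)$. We choose $x=(x_1,\dots,x_M)$ uniformly from $X=V_1\times\dots\times V_M$ and write $x_I=\{x_i\colon i\in I\}$ for $I\subseteq[M]$.

\begin{dfn}
A \emph{box} is an intersection of subsets of $X$ each of which depends on at most $k-2$ coordinates. A function on $X$ is \emph{simple} if all its fibres are boxes.
\end{dfn}

A tuple of simple functions is simple. A simple function also remains simple when constants are substituted for some of its arguments.

We write $\HH$ for Shannon entropy, with natural logarithms. We use the chain rule, the fact that conditioning does not increase entropy, and the following case of Pinsker's inequality (see~\cite[Chapter~2 and Lemma~11.6.1]{CT}). For random variables $C_1,\dots,C_N$ with finite ranges the number
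\begin{equation}\label{eq:D}
 D=\HH(C_1)+\dots+\HH(C_N)-\HH(C_1,\dots,C_N)
\end{equation}
is nonnegative. If $D\le2\rho^2$, then the variables are \emph{$\rho$-independent}, meaning that no probability changes by more than $\rho$ when their joint distribution is replaced by the product of its marginals.

\begin{lemma}[Independence lemma]\label{lem:indep}
For all $M$, $q$, and $\rho>0$ there is $\gamma>0$ with the following property. For each $J\in[M]^{(k-1)}$ let $C_J$ be a function of $x_J$ with at most $q$ values, and let $Z\subseteq X$ satisfy $\PP(Z)\le\rho/4$. Then there is a box $\Omega$ with $\PP(\Omega)\ge\gamma$ and $\PP(Z\mid\Omega)\le\rho$, conditionally on which the variables $C_J$ are $\rho$-independent.
\end{lemma}

\begin{proof}
List the variables as $C_1,\dots,C_N$, with index sets $J_1,\dots,J_N$, and put $\Phi(Y)=\sum_a\HH(C_a\mid Y)$. We claim that for every simple $Y$ with at most $t$ values there is a simple $Y'$ with at most $(tq^N)^N$ values such that
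\begin{equation}\label{eq:step}
 \Phi(Y')\le\HH(C_1,\dots,C_N\mid Y)\,.
\end{equation}

Fix $a\in[N]$. The entropy $\HH(C_a\mid Y,C_1,\dots,C_{a-1})$ does not increase if we also condition on the coordinates outside $J_a$, and these are independent of $x_{J_a}$. By averaging, we can therefore substitute constants for them in $(Y,C_1,\dots,C_{a-1})$ so that the resulting function $Y_a$ satisfies
\[
 \HH(C_a\mid Y_a)\le\HH(C_a\mid Y,C_1,\dots,C_{a-1})\,.
\]
After this substitution each $C_b$ with $b<a$ depends only on the at most $k-2$ coordinates in $J_a\cap J_b$. Hence $Y_a$ is simple. By the chain rule, $Y'=(Y_1,\dots,Y_N)$ satisfies~\eqref{eq:step}.

Start with a constant $Y$, and keep replacing $Y$ by $Y'$ until
\begin{equation}\label{eq:stop}
 \Phi(Y)-\HH(C_1,\dots,C_N\mid Y)\le\rho^2/2\,.
\end{equation}
Each replacement lowers $\Phi\in[0,N\log q]$ by more than $\rho^2/2$. So we stop after at most $2\rho^{-2}N\log q$ steps, and the final $Y$ has at most $t_*=t_*(M,q,\rho)$ values.

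The left side of~\eqref{eq:stop} is the weighted average of the quantity~\eqref{eq:D} over the fibres $\Omega$ of $Y$. By Markov's inequality the fibres with $D>2\rho^2$ have total probability at most $\frac14$. The same bound holds for the fibres with $\PP(Z\mid\Omega)>\rho$, and for those with $\PP(\Omega)<\gamma:=1/(4t_*)$. Any remaining fibre is as required.
\end{proof}

The next lemma says that conditioning on a large box preserves density. It is the only place where we use the hypothesis~\eqref{eq:dense}.

\begin{lemma}\label{lem:dense}
Let $H=(V,E)$ be $(d,\eta,k-2)$-dense and let $\Omega$ be a box with $(2M)^k\eta\le\eps\,\PP(\Omega)^k$. Then every $Q\subseteq[M]$ with $|Q|\ge\max(k,3/\eps)$ has a $k$-subset $I$ with $\PP(x_I\in E\mid\Omega)\ge d-2\eps$.
\end{lemma}

\begin{proof}
For $k\ge4$ any $I$ will do. Once the coordinates outside $I$ are fixed, membership in $\Omega$ amounts to one condition on $x_S$ for each $S\in I^{(k-2)}$. Let $G$ be the hypergraph of all sets $x_S$ that meet their condition. As $k-2\ge2$, any two vertices of a set in $\cK_k(G)$ lie in a common edge of $G$, and hence in different classes $V_i$ with $i\in I$. So $\cK_k(G)$ consists exactly of those $x_I$ for which $x\in\Omega$. Applying~\eqref{eq:dense} and averaging over the fixed coordinates we get
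\[
 \PP(x\in\Omega\text{ and }x_I\in E)\ge d\,\PP(\Omega)-(2M)^k\eta\ge(d-\eps)\,\PP(\Omega)\,.
\]

For $k=3$ we have $\Omega=U_1\times\dots\times U_M$, where $u=\min_i|U_i|\ge\PP(\Omega)n/(2M)$. Let $W$ be the union of independent uniformly random $u$-subsets of the sets $U_i$ with $i\in Q$. Since $\eta n^3\le\eps u^3\le\eps\binom{|W|}3$, a random triple from $W$ is an edge with probability at least $d-\eps$. With probability at most $3/|Q|\le\eps$ it meets some $U_i$ twice. Otherwise, given the set $I$ of classes it meets, it is uniform on $\prod_{i\in I}U_i$. So one of these products has edge density at least $d-2\eps$.
\end{proof}

\section{Reduction to labelled random graphs}\label{sec:reduction}

The following objects take the place of the reduced hypergraphs of~\cite{RRS}.

\begin{dfn}
In a \emph{labelled random graph} every vertex $a$ carries a random label $C_a$ with finitely many values, the labels are independent, and for distinct $a$ and $b$ the event $a\sim b$ that they are adjacent is determined by $C_a$ and $C_b$. Different vertices may have different distributions, and different pairs may have different adjacency rules.
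\end{dfn}

When the vertex set is $[M]^{(k-1)}$ we consider two kinds of events. For $I=\{i_1<\dots<i_k\}\subseteq[M]$, the \emph{path event} $\Pi_I$ is
\[
 I-i_1\sim I-i_2\sim\dots\sim I-i_k\,.
\]
For $S\in[M]^{(k-2)}$ and $i<j<\ell$ outside $S$, the corresponding \emph{triangle event} is that $S+i$, $S+j$, and $S+\ell$ are pairwise adjacent.

\begin{prop}\label{prop:reduced}
There are $M\ge k$ and $\rho\in(0,\eps/2)$ with the following property. If all triangle events of a labelled random graph on $[M]^{(k-1)}$ have probability at most $2\rho$, then there is a set $Q\subseteq[M]$ with $|Q|\ge\max(k,3/\eps)$ such that $\PP(\Pi_I)\le2^{1-k}+2\eps$ for all $I\in Q^{(k)}$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:main} assuming Proposition~\ref{prop:reduced}]
Take $M$ and $\rho$ from Proposition~\ref{prop:reduced}. Lemma~\ref{lem:label} with $\delta=\rho/(64M^{k+4})$ yields $\Lambda$, and Lemma~\ref{lem:indep} with $q=|\Lambda|^{k-1}$ yields $\gamma$. Set $\eta=\eps\gamma^k/(2M)^k$. Suppose that $H=(V,E)$ has $n\ge M$ vertices, is $(2^{1-k}+5\eps,\eta,k-2)$-dense, and is $F^{(k)}$-free. Let $x\in X$ be as in Section~\ref{sec:box}.

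\smallskip
\noindent\textbf{Step 1: Labelling.}
For each $T\in V^{(k-2)}$ apply Lemma~\ref{lem:label} to the link of $T$, obtaining a map $c_T$. For $J\in[M]^{(k-1)}$ set
\[
 C_J=\bigl(c_{x_{J-i}}(x_i)\bigr)_{i\in J}\,.
\]
This is a function of $x_J$ with at most $q$ values. For $S\in[M]^{(k-2)}$ and $i<j$ outside $S$ declare
\[
 S+i\sim S+j\quad\Longleftrightarrow\quad c_{x_S}(x_i)\to c_{x_S}(x_j)\,.
\]
This event is determined by $C_{S+i}$ and $C_{S+j}$. Other pairs are never adjacent.

Let $Z$ be the event that some triangle event occurs, or that for some $I$ we have $x_I\in E$ while $\Pi_I$ fails. In the latter case $x_{S+i+j}\in E$ and $S+i\not\sim S+j$ for some $S$, $i$, and $j$. So $Z$ is covered by at most $2M^{k+1}$ events, each concerning two or three random vertices in the link of one set $x_S$. Conditionally on $x_S$, each of them has probability at most $(2M)^3\delta$, by~\ref{it:a} or~\ref{it:b} of Lemma~\ref{lem:label}. Hence $\PP(Z)\le16M^{k+4}\delta=\rho/4$.

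\smallskip
\noindent\textbf{Step 2: Conditioning.}
Let $\Omega$ be the box given by Lemma~\ref{lem:indep}, and let $\PP^*$ be the product of the distributions of the labels $C_J$ conditioned on $\Omega$. Under $\PP^*$ the adjacency rules of Step~1 define a labelled random graph. Its triangle events have probability at most $\PP(Z\mid\Omega)+\rho\le2\rho$. Take $Q$ from Proposition~\ref{prop:reduced} and then $I\in Q^{(k)}$ from Lemma~\ref{lem:dense}. We obtain
\[
 2^{1-k}+3\eps\le\PP(x_I\in E\mid\Omega)\le\PP(\Pi_I\mid\Omega)+\rho
 \le\PP^*(\Pi_I)+2\rho\le2^{1-k}+2\eps+2\rho\,,
\]
which contradicts $\rho<\eps/2$.
\end{proof}

\section{The proof of Proposition~\ref{prop:reduced}}\label{sec:rich}

Put $\xi=1/\lceil3k/\eps\rceil$. For distinct vertices $a$ and $b$ of a labelled random graph let
\[
 d_{ab}=\PP(a\sim b\mid C_a)\,.
\]
This function of $C_a$ is the degree of $a$ towards $b$. The first of our two lemmas says that paths along which all degree sums are small are unlikely.

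\begin{lemma}[Path lemma]\label{lem:path}
In a labelled random graph on $[k]$, the probability that $r\sim r+1$ and $d_{r,r+1}+d_{r+1,r}\le1+2\xi$ hold for all $r\in[k-1]$ is at most $(\frac12+\xi)^{k-1}$.
\end{lemma}

The second says that large degree sums produce triangles. For $\alpha\in[0,1]$ we call an ordered pair $(a,b)$ \emph{$\alpha$-rich} if
\[
 \PP\bigl(a\sim b,\ \ d_{ab}\ge\alpha+\xi,\ \ d_{ba}\ge1-\alpha\bigr)\ge3\xi^2\,.
\]

\begin{lemma}[Triangle lemma]\label{lem:triangle}
Let $m$ be sufficiently large in terms of $\xi$ and let $\alpha\in[0,1]$. If in a labelled random graph on $[m]$ all pairs $(i,j)$ with $i<j$ are $\alpha$-rich, then there are three vertices that form a triangle with probability at least $\xi^3/m$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:reduced} assuming Lemmas~\ref{lem:path} and~\ref{lem:triangle}]
Fix $m\ge3/\eps$ large enough for the triangle lemma and set $\rho=\xi^3/(3m)$. By Ramsey's theorem~\cite{Ra} there is an $M$ such that every colouring of $[M]^{(k)}$ with $k/\xi+1$ colours has a monochromatic set of size $m+k-2$.

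Colour $I=\{i_1<\dots<i_k\}$ white if $\PP(\Pi_I)\le2^{1-k}+2\eps$. Suppose that $I$ is not white. We have $(\frac12+\xi)^{k-1}\le2^{1-k}+k\xi\le2^{1-k}+\eps$. So by the path lemma, with probability more than $\eps$ there is an $r\in[k-1]$ for which $a=I-i_{r+1}$ and $b=I-i_r$ satisfy
\[
 a\sim b\qquad\text{and}\qquad d_{ab}+d_{ba}>1+2\xi\,.
\]
When this happens, round $1-d_{ba}$ up to the nearest multiple $\alpha$ of $\xi$. Then $d_{ba}\ge1-\alpha$ and $d_{ab}\ge\alpha+\xi$, and in particular $0\le\alpha<1$. There are at most $k/\xi$ possibilities for $(r,\alpha)$, and $\eps\xi/k\ge3\xi^2$. Hence for one of them the pair $(I-i_{r+1},I-i_r)$ is $\alpha$-rich. We give $I$ the colour $(r,\alpha)$.

Let $Q$ be a monochromatic set of size $m+k-2$. If it is white we are done, so suppose that its colour is $(r,\alpha)$. Let $S$ consist of the $r-1$ smallest and the $k-r-1$ largest elements of $Q$. Any $i<j$ in $Q\setminus S$ occupy the positions $r$ and $r+1$ of $S+i+j$, so the pair $(S+i,S+j)$ is $\alpha$-rich. Applied to the $m$ vertices $S+i$ with $i\in Q\setminus S$, the triangle lemma yields a triangle event of probability at least $\xi^3/m>2\rho$. This contradicts the hypothesis.
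\end{proof}

\section{The path lemma and the triangle lemma}\label{sec:two}

For the path lemma we traverse the path once in each direction.

\begin{proof}[Proof of Lemma~\ref{lem:path}]
With the convention $0/0=0$, put
\[
 f=\prod_{r=1}^{k-1}\frac{\mathbf 1_{r\sim r+1}}{d_{r,r+1}}
 \qquad\text{and}\qquad
 g=\prod_{r=1}^{k-1}\frac{\mathbf 1_{r\sim r+1}}{d_{r+1,r}}\,.
\]
Averaging over $C_k,C_{k-1},\dots,C_2$ in this order shows $\EE f\le1$. By symmetry $\EE g\le1$. On the event in question we have $d_{r,r+1}d_{r+1,r}\le(\frac12+\xi)^2$ for all $r$, and so $\frac12(f+g)\ge\sqrt{fg}\ge(\frac12+\xi)^{1-k}$. Now apply Markov's inequality.
\end{proof}

For the triangle lemma we look for an edge whose ends have a large degree sum towards the same third vertex.

\begin{proof}[Proof of Lemma~\ref{lem:triangle}]
Put $\beta=\xi^2$ and $s=1/\beta+1$, and let $m\ge(2/\beta)^s$. For $i<j$ consider the events
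\[
 \cX_{ij}=\{d_{ij}\ge\alpha+\xi\}\qquad\text{and}\qquad\cY_{ij}=\{d_{ji}\ge1-\alpha\}\,.
\]
The first depends only on $C_i$ and the second only on $C_j$. Thus for $i<j<\ell$ the event
\[
 \cW_{ij\ell}=\{i\sim\ell\}\cap\cX_{ij}\cap\cY_{j\ell}
\]
depends only on $(C_i,C_\ell)$. Given values of these two labels for which it holds, the vertex $j$ is adjacent to both $i$ and $\ell$ with probability at least $d_{ij}+d_{\ell j}-1\ge\xi$. So we are done if $\PP(\cW_{ij\ell})\ge\beta/m$ for some $i<j<\ell$. Otherwise, by richness, each of the events
\[
 \cB_{i\ell}=\bigl(\{i\sim\ell\}\cap\cX_{i\ell}\cap\cY_{i\ell}\bigr)\setminus\bigcup_{i<j<\ell}\cW_{ij\ell}
 \qquad(i<\ell)
\]
has probability at least $2\beta$. We regard $\cB_{i\ell}$ and $\cW_{ij\ell}$ as sets of values of $(C_i,C_\ell)$. Call a value $u$ of $C_i$ \emph{good for $\ell$} if $\PP\bigl((u,C_\ell)\in\cB_{i\ell}\bigr)\ge\beta$. Then $C_i$ is good for $\ell$ with probability at least $\beta$.

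Starting with the pool $[m]$, repeat the following step. Select the least index $i$ in the pool and remove it. By averaging, some value $u_i$ of $C_i$ is good for at least a $\beta$-fraction of the remaining indices. Keep only those indices. A pool of size $p\ge2$ retains at least $\beta p/2$ indices, so after $s$ steps some index $\ell$ is left.

For each of the $s>1/\beta$ selected indices $i$, the event $(u_i,C_\ell)\in\cB_{i\ell}$ has probability at least $\beta$. Two of these events must intersect. Hence there are selected indices $i<j$ and a value $v$ of $C_\ell$ with
\[
 (u_i,v)\in\cB_{i\ell}\qquad\text{and}\qquad(u_j,v)\in\cB_{j\ell}\,.
\]
By the first relation the values $u_i$ and $v$ make $i$ and $\ell$ adjacent. By the second, $v$ satisfies $\cY_{j\ell}$. Moreover $u_i$ satisfies $\cX_{ij}$, because it is good for $j$. Thus $(u_i,v)\in\cW_{ij\ell}$, contrary to $(u_i,v)\in\cB_{i\ell}$.
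\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}\label{sec:remarks}

\subsection{The ordered version}
It is noted in~\cite[Theorem~8.1]{RRS} that for $V=[n]$ one may require the three vertices of degree~$2$ to be consecutive among the vertices of the copy of $F^{(k)}$. Our proof gives this too. Let $V_1<\dots<V_M$ be intervals, and keep in the link of $T$ only those edges whose ends are not separated by an element of $T$. If there is no copy of the required kind, then these graphs are triangle-free. The path events involve only edges that were kept, so the rest of the argument is unchanged.

\subsection{The constants}
For fixed $k$, the number $m$ is exponential in a power of $1/\eps$. The bound of Erd\H os and Rado~\cite{ER} on Ramsey numbers takes us from $m$ to $M$ with $k-1$ further exponentials. Both $\log q$ and the number of steps in Lemma~\ref{lem:indep} are polynomial in $M$, so $1/\gamma$ is doubly exponential in a power of $M$. Hence in Proposition~\ref{prop:main} one can bound $1/\eta$ by a $(k+2)$-fold iterated exponential of a power of $1/\eps$. In particular, the height of this tower does not depend on $\eps$.

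\end{document}
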